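\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\fix}{\operatorname{fix}}

\begin{document}

\title{The Limits of Superposition in Distributed Multilevel Diversity Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multilayer Slepian-Wolf coding is known to be optimal for distributed multilevel diversity coding when there are $K\le 3$ encoders or the source is symmetrical. We show that it is suboptimal for every $K\ge 4$, and that the admissible rate region is then not even a function of the source entropies. We determine exactly which layers may be present, and which may be asymmetrical, if optimality is to be guaranteed. The worst-case multiplicative loss of the scheme is shown to lie between $K-3$ and $K-2$. Finally, for every fixed $K\ge 6$, it is undecidable whether a given rate tuple is admissible for a given memoryless source.
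\end{abstract}

\section{Introduction}

Suppose that $K$ sensors observe correlated sources, compress them separately, and report to a fusion center that may hear from only some of them. Slepian-Wolf coding \cite{sw} gives the best compression when every report arrives, but it offers no protection against a silent sensor. Distributed multilevel diversity coding (D-MLDC), introduced by Xiao, Chen, Li, and Wang \cite{xiao}, asks for graded protection. Each source has $K$ components, and any $\alpha$ reports must reveal the first $\alpha$ components of the sources that reported. The natural scheme, called multilayer Slepian-Wolf coding, bins each layer of components by itself and concatenates the bin indices.

When all sensors observe the same source, the problem is symmetrical multilevel diversity coding \cite{yeung95,roche}, for which Yeung and Zhang \cite{yz} proved that superposition is optimal; see also \cite{jiang,guo}. Xiao \emph{et al.} \cite{xiao} proved the optimality of multilayer Slepian-Wolf coding in two cases: $K\le3$, and sources that are symmetrical entropy-wise. To our knowledge, the general case has remained open. Coding across layers is known to help under asymmetric decoding requirements \cite{mohajer} and under secrecy constraints \cite{guo2}, but D-MLDC has neither feature.

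The purpose of this paper is to settle the optimality question and to explain what happens beyond the two known cases. Superposition fails as soon as $K=4$. One asymmetrical layer can cause the failure, and the loss can grow linearly in $K$. Nor can a better scheme lead to a formula of the same kind. For $K\ge4$ the admissible rate region is not determined by the joint entropies of the source, and for each $K\ge6$ no algorithm can test membership in it.

The gains come from one encoder's output serving as side information for another, as in index coding \cite{index}. Dependence of a rate region on more than entropies has been observed in other problems \cite{sunjafar,sun}. Undecidability is known for network coding \cite{li}, for entropic and almost multilinear matroids \cite{ky}, and for the closure of the entropic cone \cite{yashfe}. In those results the network or the ground set is part of the instance, whereas here the system is fixed and only the source and the rates vary. We borrow from K\"uhne and Yashfe \cite{ky} the idea of approximating a solvable group with unsolvable word problem by matrices in the rank metric. To fit this into six encoders, we use the classical fact that five subspaces can encode a pair of matrices \cite{brenner}. The polynomial Freiman-Ruzsa theorem \cite{pfr} then lets us extract a linear code from an arbitrary one.

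Section~\ref{sec:form} gives the model and the main results, and Section~\ref{sec:outline} collects the common tools. Sections~\ref{sec:one}--\ref{sec:four} prove the four theorems. Section~\ref{sec:conc} lists what remains open.

\emph{Notation:} We write $[a:b]\triangleq\{a,\ldots,b\}$, $X_V\triangleq(X_k,k\in V)$ for random variables, and $r(V)\triangleq\sum_{k\in V}r_k$ for a real vector $\mathbf r$. A polymatroid is a monotone submodular set function $g$ with $g(\emptyset)=0$, and $g(V|V')\triangleq g(V\cup V')-g(V')$. Singletons are identified with their elements. Logarithms are to base~2.

\section{Problem Formulation and Main Results}\label{sec:form}

\subsection{System Model}

We use the model of \cite{xiao}. A source is an array $(U_{k,\alpha},\ k,\alpha\in[1:K])$ of random variables with finite alphabets. Its \emph{layers} $U_{[1:K],\alpha}$, $\alpha\in[1:K]$, are mutually independent, while the variables within a layer may be arbitrarily correlated. Put $h_\alpha(V)\triangleq H(U_{V,\alpha})$.

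A code of blocklength $n$ operates on $n$ i.i.d. copies of the source. Encoder $k$ maps $U^n_{k,[1:K]}$ to $S_k\in[1:M_k]$. For each nonempty $V\subseteq[1:K]$, decoder $V$ estimates $U^n_{V,[1:|V|]}$ from $S_V$.

\subsection{Admissible Rate Region}

A tuple $\mathbf R=(R_1,\ldots,R_K)$ is \emph{admissible} if, for every $\epsilon>0$, some code satisfies $\frac1n\log M_k\le R_k+\epsilon$ for all $k$ and has error probability at most $\epsilon$ at every decoder. The set of admissible tuples is denoted by $\cR^*_K$.

\subsection{Multilayer Slepian-Wolf Coding}

Let $\cR_{K,\alpha}$ be the set of all $\mathbf r\in\mathbb R^K$ such that
\begin{align*}
r(V)\ge h_\alpha(V|V')\quad\text{whenever }V\cap V'=\emptyset\text{ and }|V|+|V'|=\alpha.
\end{align*}
Binning each layer separately achieves the Minkowski sum
\begin{align*}
\cR_K\triangleq\cR_{K,1}+\cdots+\cR_{K,K},
\end{align*}
so $\cR_K\subseteq\cR^*_K$ \cite{xiao}.

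\subsection{Main Results}

The first result shows that the range $K\le3$ in \cite[Theorem 1]{xiao} cannot be enlarged.

\begin{theorem}\label{th:one}
For a given $K$, the following statements are equivalent.

(1) $K\le3$.

(2) $\cR^*_K=\cR_K$ for every source.

(3) $\cR^*_K$ is determined by the joint entropies of the variables $U_{k,\alpha}$.
\end{theorem}

The second result identifies how much symmetry is needed.

\begin{definition}[Pattern]
Layer $\alpha$ is \emph{symmetrical} if $h_\alpha(V)$ depends only on $|V|$. For $\mathcal A\subseteq\mathcal L\subseteq[1:K]$, a source has \emph{pattern} $(\mathcal L,\mathcal A)$ if its layers outside $\mathcal L$ are constant and its layers outside $\mathcal A$ are symmetrical.
\end{definition}

\begin{theorem}\label{th:two}
We have $\cR^*_K=\cR_K$ for every source with pattern $(\mathcal L,\mathcal A)$ if and only if at least one of the following holds:
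\begin{align*}
\text{(a) }\mathcal A\subseteq\{1,K\},\qquad\text{(b) }\mathcal L\subseteq\{1,2,K\},\qquad\text{(c) }|\mathcal L\setminus\{1\}|\le1.
\end{align*}
\end{theorem}

The two theorems of \cite{xiao} are the instance $K\le3$ of (b) and the instance $\mathcal A=\emptyset$ of (a).

To measure the loss, let $\rho_K$ be the infimum of all $\rho>0$ such that $\rho\cR^*_K\subseteq\cR_K$ for every source.

\begin{theorem}\label{th:three}
Let $K\ge4$.

(1) $\max\{K-3,2\}\le\rho_K\le K-2$. In particular, $\rho_4=2$.

(2) If at most $\nu\ge1$ of the layers $2,\ldots,K$ are nonconstant, then $\nu\cR^*_K\subseteq\cR_K$. The factor $\nu$ is best possible for every $\nu\le K-3$.

(3) For all large $K$, there is a nonconstant source whose minimum sum rate over $\cR_K$ is at least $K/30$ times its minimum sum rate over $\cR^*_K$.
\end{theorem}

Call a source \emph{linear} if each $U_{k,\alpha}$ is a linear function, specified by a binary matrix, of a uniformly distributed binary vector.

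\begin{theorem}\label{th:four}
Fix $K\ge6$. No algorithm decides, given a linear source and a tuple $\mathbf R$ of integers, whether $\mathbf R\in\cR^*_K$. This remains true when all layers other than $3$ and $4$ are constant.
\end{theorem}

\section{Outline of a General Approach}\label{sec:outline}

Our optimality proofs compare supporting hyperplanes, as in \cite{yz,xiao}. All the other proofs rest on codes that mix layers.

\subsection{Linear Program}

For $\mathbf w\in\mathbb R^K_+$, let
\begin{align*}
f^{\mathbf w}_\alpha\triangleq\min\{\mathbf w\cdot\mathbf r:\mathbf r\in\cR_{K,\alpha}\}.
\end{align*}
Each $\cR_{K,\alpha}$ is a polyhedron in $\mathbb R^K_+$ that is closed under increasing coordinates. Hence $\mathbf R$ lies in a sum of some of these regions if and only if $\mathbf w\cdot\mathbf R$ is at least the corresponding sum of the $f^{\mathbf w}_\alpha$ for all $\mathbf w\in\mathbb R_+^K$. By continuity, it suffices to test strictly positive $\mathbf w$.

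\subsection{Entropy Inequality}

The next lemma isolates the use of Fano's inequality in \cite{xiao}.

\begin{lemma}\label{lem:profile}
If $\mathbf R$ is admissible, there are polymatroids $g_0,\ldots,g_K$ on $[1:K]$ such that $g_0(k)\le R_k$ and, for all $\alpha\in[1:K]$ and disjoint $V,V'$,
\begin{align}
g_{\alpha-1}(V|V')&\ge g_\alpha(V|V'),\label{eq:mono}\\
g_{\alpha-1}(V|V')&\ge h_\alpha(V|V')+g_\alpha(V|V')\quad\text{if }|V|+|V'|\ge\alpha.\label{eq:step}
\end{align}
\end{lemma}
\begin{IEEEproof}
Take codes with $\epsilon\to0$ and write $Z_\alpha\triangleq U^n_{[1:K],[1:\alpha]}$. Pass to a subsequence along which every $\frac1nH(S_V|Z_\alpha)$ converges, and call the limit $g_\alpha(V)$. The difference $g_{\alpha-1}(V|V')-g_\alpha(V|V')$ is the limit of $\frac1nI(S_V;U^n_{[1:K],\alpha}|S_{V'},Z_{\alpha-1})$, which proves (\ref{eq:mono}).

If $|V|+|V'|\ge\alpha$, Fano's inequality for decoder $V\cup V'$ gives, with $\delta_\epsilon\to0$,
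\begin{align*}
I(S_V;U^n_{[1:K],\alpha}|S_{V'},Z_{\alpha-1})&\ge H(U^n_{V,\alpha}|S_{V'},Z_{\alpha-1})-n\delta_\epsilon\\
&\ge H(U^n_{V,\alpha}|U^n_{V',[1:K]},Z_{\alpha-1})-n\delta_\epsilon\\
&=nh_\alpha(V|V')-n\delta_\epsilon.
\end{align*}
The last step uses the independence of the layers. This proves (\ref{eq:step}).
\end{IEEEproof}

\subsection{Outer Bound}

\begin{lemma}\label{lem:outer}
If $\mathbf R$ is admissible, there is $\mathbf y\in\mathbb R^K_+$ with $R_k\ge h_1(k)+y_k$ for all $k$ such that

(1) $\mathbf y\in\cR_{K,\alpha}$ for each $\alpha\in[2:K]$;

(2) $\mathbf y\in\cR_{K,2}+\cR_{K,K}$ if $K\ge3$.
\end{lemma}
\begin{IEEEproof}
Set $y_k\triangleq g_1(k)$. By (\ref{eq:step}), $R_k\ge g_0(k)\ge h_1(k)+y_k$. For disjoint $V,V'$ with $|V|+|V'|=\alpha\ge2$, submodularity and Lemma~\ref{lem:profile} give
\begin{align}
y(V)\ge g_1(V|V')\ge g_{\alpha-1}(V|V')\ge h_\alpha(V|V')+g_\alpha(V|V').\label{eq:y}
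\end{align}
This proves (1). Part (2) is proved in Appendix~\ref{app:outer}.
\end{IEEEproof}

\subsection{Coding Across Layers}

An encoder that sends its entire observation uncoded is called a \emph{helper}. A decoder made up of helpers always succeeds, so such decoders will not be mentioned. To \emph{give} a random variable to a set of encoders in layer $\alpha$ is to include it in $U_{k,\alpha}$ for each $k$ in that set. Components to which nothing is given are constant. For sources over $\F_q$, entropies and rates are measured in units of $\log q$.

\section{Proof of Theorem~\ref{th:one}}\label{sec:one}

The implication (1)$\Rightarrow$(2) is \cite[Theorem 1]{xiao}, and it also follows at once from Lemma~\ref{lem:outer}. The implication (2)$\Rightarrow$(3) is clear. It remains to disprove (3) for $K\ge4$.

Let $A,B_0,B_1,E$ be independent uniform bits. We define two sources. In both, $A$ is given in layer 2 to every encoder except encoder 2, and $U_{1,3}=(B_0,B_1)$. The rest of layer 3 is as follows, for $k\ge3$:
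\begin{align*}
&\text{Source I:} && U_{2,3}=(E,B_0), && U_{k,3}=(E,B_1);\\
&\text{Source II:} && U_{2,3}=(E,B_E), && U_{k,3}=(E,B_{1-E}).
\end{align*}
In both sources, each of $U_{1,3},U_{2,3},U_{3,3}$ has entropy 2, and any two or three of them have joint entropy 3. Hence all joint entropies of the two sources agree.

For Source I, let $S_1=A+B_0$ and let the other encoders be helpers. Decoder $\{1,2\}$ knows $B_0$ and recovers $A$. A decoder containing encoder 1 and some $k\ge3$ knows $A$ and $B_1$, and it recovers $B_0$. So $R_1=1$ is attainable. In contrast, every point of $\cR_K$ satisfies
\begin{align}
R_1\ge h_2(1|2)+h_3(1|\{3,4\})=2.\label{eq:two}
\end{align}

For Source II, Fano's inequality for decoder $\{1,2\}$ gives
\begin{align*}
\log M_1\ge H(S_1|U^n_{2,3})\ge n-n\delta_\epsilon+H(S_1|A^n,U^n_{2,3}).
\end{align*}
The variable $(1-E,B_{1-E})$ is a relabelling of $U_{3,3}$, and it has the same joint distribution with $(A,U_{1,3})$ as $U_{2,3}$ has. Therefore
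\begin{align*}
H(S_1|A^n,U^n_{2,3})=H(S_1|A^n,U^n_{3,3})\ge H(U^n_{1,3}|A^n,U^n_{3,3})-n\delta_\epsilon=n-n\delta_\epsilon,
\end{align*}
where we used Fano's inequality for decoder $\{1,3,4\}$. Thus every admissible tuple for Source II has $R_1\ge2$, and the two regions differ.

\section{Proof of Theorem~\ref{th:two}}\label{sec:two}

\subsection{Sufficiency}

We have $(h_1(k))_k\in\cR_{K,1}$, and $\mathbf 0\in\cR_{K,\alpha}$ when layer $\alpha$ is constant. So (c) suffices by Lemma~\ref{lem:outer}(1). Condition (b) suffices by Lemma~\ref{lem:outer}(2) if $K\ge3$, and it implies (c) otherwise.

For (a) we use the Lagrange multipliers of \cite[Section V]{xiao}, which extend those of \cite{yz}. Appendix~\ref{app:phi} gives a short derivation from a random chain of sets.

\begin{lemma}\label{lem:phi}
For $w_1\ge\cdots\ge w_K>0$, there are linear functionals $\Phi_1,\ldots,\Phi_K$ on set functions with the following properties.

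(1) $\Phi_\alpha(g)$ is a nonnegative combination of terms $g(V|V')$ with $V,V'$ disjoint and $|V|+|V'|=\alpha$.

(2) $\sum_kw_kg(k)=\Phi_1(g)\ge\cdots\ge\Phi_K(g)$ for every polymatroid $g$.

(3) $\Phi_\alpha(h_\alpha)\ge f^{\mathbf w}_\alpha$ if $\alpha\in\{1,K\}$ or layer $\alpha$ is symmetrical.
\end{lemma}

Assume (a), let $\mathbf R$ be admissible, and relabel the encoders so that a given positive $\mathbf w$ is nonincreasing. By (\ref{eq:step}) and parts (1) and (3),
\begin{align*}
\Phi_\alpha(g_{\alpha-1})\ge f^{\mathbf w}_\alpha+\Phi_\alpha(g_\alpha),\quad\alpha\in[1:K].
\end{align*}
Chaining these inequalities by part (2) gives $\mathbf w\cdot\mathbf R\ge\Phi_1(g_0)\ge\sum_\alpha f^{\mathbf w}_\alpha$. Hence $\mathbf R\in\cR_K$.

\subsection{Necessity}

Suppose that (a), (b), and (c) all fail. Choose $\alpha\in\mathcal A\cap[2:K-1]$. If $\alpha=2$, choose $\beta\in\mathcal L\cap[3:K-1]$. Otherwise choose any $\beta\in\mathcal L\setminus\{1,\alpha\}$. We construct a source with $\cR^*_K\ne\cR_K$ in which layer $\beta$ is symmetrical and all layers other than $\alpha,\beta$ are constant. Fix distinct elements $\xi_1,\ldots,\xi_K$ of a finite field $\F_q$. Below, $A,A_1,A_2,B$ are independent and uniform on $\F_q$.

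\emph{(Case 1)} $2=\alpha<\beta\le K-1$: Give $A$ to $[1:K-1]$ in layer 2, and give $B$ to all encoders in layer $\beta$. Let $S_k=A+\xi_kB$ for $k<K$, and let $S_K=B$. Any two outputs determine $(A,B)$, so $(1,\ldots,1)$ is admissible. However, $\cR_{K,2}$ requires $r_k\ge h_2(k|K)=1$ for $k<K$, and $\cR_{K,\beta}$ requires $r([1:\beta])\ge1$. Hence $R([1:\beta])\ge\beta+1$ on $\cR_K$.

In the two remaining cases, encoders $3,\ldots,K$ are helpers and layer $\beta$ is Blom's key distribution \cite{blom}. Let $F(x,y)$ be a uniformly random symmetric polynomial over $\F_q$ of degree at most $\beta-2$ in each variable. Set
\begin{align*}
U_{k,\beta}\triangleq F(\xi_k,\cdot),\qquad Z\triangleq F(\xi_1,\xi_2).
\end{align*}
Encoders 1 and 2 both know $Z$. Put $p_V(x)\triangleq\prod_{k\in V}(x-\xi_k)$. The kernel of the map $F\mapsto U_{V,\beta}$ consists of the products of $p_V(x)p_V(y)$ with symmetric polynomials of degree at most $\beta-2-|V|$ in each variable. This has three consequences.
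\begin{itemize}
\item Layer $\beta$ is symmetrical, and any $\beta-1$ of its components determine $F$.
\item If $J\subseteq[3:K]$ and $|J|=\beta-2$, then, given $U_{J,\beta}$, the symbol $Z$ is uniform and determines $F$. Thus any decoder of size at least $\beta$ that obtains $Z$ obtains $F$.
\item $\cR_{K,\beta}$ requires $r_1+r_2\ge h_\beta(\{1,2\}|J)=1$.
\end{itemize}
In each case we achieve $R_1=R_2=1$ with a layer $\alpha$ for which $\cR_{K,\alpha}$ requires $r_1\ge1$ and $r_2\ge1$. Since then $R_1+R_2\ge3$ on $\cR_K$, this completes the proof.

\emph{(Case 2)} $2\le\beta<\alpha\le K-1$: Give $B$ to $\{1,2\}$ in layer $\alpha$. Conditioning on $\alpha-1$ helpers shows that $r_1,r_2\ge1$ on $\cR_{K,\alpha}$. Let $S_1=Z+B$ and $S_2=B$. A decoder containing encoders 1 and 2 obtains $Z$ and $B$. A decoder of size at least $\beta$ containing exactly one of them obtains $F$ from its helpers, and then obtains $B$.

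\emph{(Case 3)} $3\le\alpha<\beta\le K$: Since $1\le\alpha-2\le K-3$, there are distinct sets $J_1,J_2\subseteq[3:K]$ of size $\alpha-2$. For $i=1,2$, give $A_i$ to $\{i\}\cup([3:K]\setminus J_i)$ in layer $\alpha$. Then $\cR_{K,\alpha}$ requires $r_i\ge h_\alpha(i|\{3-i\}\cup J_i)=1$. Let $S_i=A_i+Z$, and consider a decoder of size at least $\alpha$. If it contains exactly one of encoders 1 and 2, it has at least $\alpha-1$ helpers. These know $A_1$ and $A_2$, so the decoder obtains $Z$. If it contains both, its set of helpers is not contained in $J_1\cap J_2$, so it knows some $A_i$. It then obtains $Z$ and $A_{3-i}$.

\section{Proof of Theorem~\ref{th:three}}\label{sec:three}

\subsection{Upper Bounds}

Take $\mathbf y$ from Lemma~\ref{lem:outer}. Use one copy of $\mathbf y$ for layers 2 and $K$ together, and one copy for each of the layers $3,\ldots,K-1$. This gives $(K-2)\mathbf R\in\cR_K$. Using one copy for each nonconstant layer in $[2:K]$ gives $\nu\mathbf R\in\cR_K$.

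\subsection{Lower Bounds}

Source I and (\ref{eq:two}) show that $\rho_K\ge2$.

Next we need a classical fact: an $m$-element set, $m\ge3$, has an antichain with one member of each size $1,\ldots,m-2$. For $m=3$, take a singleton. To pass from $m$ to $m+1$, replace all members by their complements, which have sizes $2,\ldots,m-1$, and add the new point as a singleton.

So, for $\nu\le K-3$, there are pairwise incomparable sets $N_\alpha\subseteq[2:K]$ with $|N_\alpha|=\alpha-1$, $\alpha\in[2:\nu+1]$. Give an independent uniform bit $A_\alpha$ to $[1:K]\setminus N_\alpha$ in layer $\alpha$. Every point of $\cR_K$ satisfies
\begin{align*}
R_1\ge\sum_{\alpha=2}^{\nu+1}h_\alpha(1|N_\alpha)=\nu.
\end{align*}
On the other hand, let $S_1=\sum_\alpha A_\alpha$ and let the other encoders be helpers. Suppose that decoder $\{1\}\cup J$ needs a bit $A_\alpha$ that its helpers do not know. Then $|J|\ge\alpha-1$ and $J\subseteq N_\alpha$, so $J=N_\alpha$. By incomparability the helpers know all the other bits, and $S_1$ reveals $A_\alpha$. Thus $R_1=1$ is attainable. This proves (2), and the choice $\nu=K-3$ proves (1).

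\subsection{Sum Rate}

Let $a\triangleq\lceil K/2\rceil$ and $m\triangleq\lfloor K/10\rfloor$. For $\alpha\in[a:a+m-1]$, choose independently and uniformly a set $N_\alpha\subseteq[1:K]$ of size $\alpha-1\le0.6K$. Two of these sets have expected intersection at most $0.36K$, while $a-m\ge0.4K$. By Hoeffding's inequality and the union bound, for large $K$ we can fix the sets so that any two share at most $a-m$ points.

Give an independent uniform $A_\alpha\in\F_q$ to $[1:K]\setminus N_\alpha$ in layer $\alpha$. On $\cR_{K,\alpha}$ we have $r_k\ge1$ for all $k\notin N_\alpha$. So the sum rate on $\cR_K$ is at least $0.4Km\ge K^2/30$ for large $K$.

Now let each encoder send one linear combination of the symbols it knows. Fix $V$ with $|V|\ge a$, and call a symbol visible if some encoder in $V$ knows it. Any set of two or more symbols is known, between them, to at least $|V|-(a-m)\ge m$ encoders in $V$. By Hall's theorem, the visible symbols can be matched to distinct encoders in $V$ that know them. Hence the matrix that maps the visible symbols to $S_V$ has a minor of full column size that is a nonzero polynomial in the coefficients. For large $q$, one choice of coefficients makes these minors nonzero for all $V$. Each decoder of size at least $a$ then recovers all visible symbols, so the sum rate $K$ is attainable. This proves (3).

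\section{Proof of Theorem~\ref{th:four}}\label{sec:four}

In this section and in Appendices~\ref{app:group} and \ref{app:additive}, objects indexed by $n$ form sequences, with $n$ tending to infinity through some infinite set. We write $u\lesssim v$ for $u\le2^{o(n)}v$. A linear map on a space $\mathbb Y$ acts letter by letter on $\mathbb Y^n$.

\subsection{A Broadcast Problem}

\begin{lemma}\label{lem:embed}
Let $K\ge6$. Given linear maps $L_0,\ldots,L_6$ on $\mathbb Y=\F_2^D$ and integers $c_1,\ldots,c_6\ge0$, one can compute a linear source, constant outside layers 3 and 4, and an integer tuple $\mathbf R$ with the following properties.

(1) $\mathbf R$ is admissible if there are subspaces $C\subseteq\mathbb Y^n$ with
\begin{align}
\dim(C\cap\ker L_0)=o(n),\qquad\dim(C\cap\ker L_i)\ge nc_i-o(n),\quad i\in[1:6].\label{eq:C}
\end{align}

(2) If $\mathbf R$ is admissible, there are nonempty sets $\Sigma\subseteq\mathbb Y^n$ on which $L_0$ is injective and for which
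\begin{align}
|L_i\Sigma|\lesssim2^{-nc_i}|\Sigma|,\quad i\in[1:6].\label{eq:Sigma}
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $X_1,\ldots,X_6,Y$ be independent and uniform, where $X_i$ has $\rk L_i+c_i$ bits and $Y\in\mathbb Y$. Write $X\triangleq(X_1,\ldots,X_6)\in\mathbb X$, and let $X_{-i}$ be $X$ with $X_i$ omitted. Set $U_{1,3}=X$ and $U_{1,4}=Y$.

We assign side information by additive secret sharing, as in \cite{ito}. To \emph{share} a binary vector over a set $P$ is to give the members of $P$ random vectors that are uniform subject to summing to that vector. Fresh randomness is used each time. Let $P_0\triangleq\{2,3,4\}$. Seven pairs in $[2:6]$ are not contained in $P_0$; choose six of them and call them $P_1,\ldots,P_6$.
\begin{itemize}
\item In layer 3, share $X_{-i}$ over $P_i$ for $i\in[1:6]$, and share $X$ over every other pair in $[2:K]$.
\item In layer 4, share $L_iY$ over $P_i$ for $i\in[0:6]$, and share $Y$ over every triple in $[2:K]$ other than $P_0$.
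\end{itemize}
The two layers are independent. Put $R_1\triangleq D$, and for $k\ge2$ let $R_k$ be the number of bits given to encoder $k$, so that it can act as a helper.

A set $J\subseteq[2:K]$ learns the vectors shared over its subsets. Its observation is a function of these vectors and of randomness independent of $(X,Y)$. Decoder $\{1\}\cup J$ needs nothing if $|J|\le1$, needs $X$ if $|J|=2$, and needs $(X,Y)$ if $|J|\ge3$. Any two distinct pairs together learn $X$. So the helpers already supply what is needed unless $J$ is one of $P_0,\ldots,P_6$. This leaves seven receivers of $S_1$:
\begin{itemize}
\item receiver $i\in[1:6]$ has $(X_{-i},L_iY)$ and needs $X_i$;
\item receiver $0$ has $(X,L_0Y)$ and needs $Y$.
\end{itemize}

To prove (1), replace $C$ by a complement of $C\cap\ker L_0$ in $C$. This preserves (\ref{eq:C}) and makes $C\cap\ker L_0=\{0\}$. Let $S_1$ be the image of $(X^n,Y^n+C)$ under a uniformly random linear map from $\mathbb X^n\oplus(\mathbb Y^n/C)$ to $\lfloor n(D+\epsilon)\rfloor$ bits. Receiver $i\ge1$ knows $(X^n,Y^n+C)$ up to a subspace of dimension
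\begin{align*}
n(\rk L_i+c_i)+n(D-\rk L_i)-\dim(C\cap\ker L_i)\le nD+o(n).
\end{align*}
Receiver 0 knows it up to a subspace of dimension at most $nD$. For large $n$, with positive probability the map is injective on all seven subspaces. Every receiver then obtains $(X^n,Y^n+C)$, and receiver 0 recovers $Y^n$ from $Y^n+C$ and $L_0Y^n$.

To prove (2), take codes with $\epsilon\to0$. We may assume that $n\to\infty$. Indeed, if one blocklength occurs infinitely often, then some code of that length has zero error and rates at most $\mathbf R$, and it can be repeated. For each receiver, fix the independent randomness at a value for which the error probability is at most $\epsilon$.

Let $\Sigma_{s,x}$ be the set of $y\in\mathbb Y^n$ such that encoder 1 maps $(x,y)$ to $s$ and all seven receivers decode $(x,y)$ correctly. The map $L_0$ is injective on each $\Sigma_{s,x}$. For $\epsilon\le1/14$,
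\begin{align*}
\sum_{s,x}|\Sigma_{s,x}|\ge\tfrac12|\mathbb X|^n2^{nD}.
\end{align*}
When $y\in\Sigma_{s,x}$, the triple $(s,x_{-i},L_iy)$ determines $x_i$. Counting these triples gives
\begin{align*}
\sum_{s,x}|L_i\Sigma_{s,x}|\le M_1\cdot|\mathbb X|^n2^{-n(\rk L_i+c_i)}\cdot2^{n\rk L_i}\le2^{n\epsilon}2^{-nc_i}|\mathbb X|^n2^{nD}.
\end{align*}
Hence some nonempty $\Sigma=\Sigma_{s,x}$ satisfies $\sum_{i=1}^62^{nc_i}|L_i\Sigma|\le12\cdot2^{n\epsilon}|\Sigma|$, which implies (\ref{eq:Sigma}).
\end{IEEEproof}

\subsection{The Word Problem}

Kharlampovich \cite{kh} constructed a finitely presented solvable group $\Gamma$ with unsolvable word problem. Form an alphabet $[1:m]$ from the generators of $\Gamma$, one new letter $\tau$, and the formal inverses of all of these. Let $\sigma_1,\ldots,\sigma_t$ list the defining relators of $\Gamma$ and the words $aa^{-1}$ for all letters $a$. Given a word $\omega$ in the generators of $\Gamma$ and their inverses, put
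\begin{align*}
\sigma_0\triangleq\omega\tau\omega^{-1}\tau^{-1}.
\end{align*}
For matrices $F_1,\ldots,F_m\in\F_2^{n\times n}$ and a word $\sigma=a_1\cdots a_p$, let
\begin{align*}
F_\sigma\triangleq F_{a_1}\cdots F_{a_p},\qquad\fix(\sigma)\triangleq\dim\ker(F_\sigma-I).
\end{align*}
The following is a binary variant of the approximation argument in \cite{ky}.

\begin{lemma}\label{lem:group}
We have $\omega\ne1$ in $\Gamma$ if and only if there are matrices $F_1,\ldots,F_m\in\F_2^{n\times n}$ with
\begin{align}
\fix(\sigma_0)=o(n),\qquad\fix(\sigma_i)=n-o(n),\quad i\in[1:t].\label{eq:fix}
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:group}.
\end{IEEEproof}

Number the positions in the words $\sigma_0,\ldots,\sigma_t$ consecutively by $[1:\ell]$, so that $\sigma_0$ occupies $[1:\ell_0]$. Let $a(j)$ be the letter in position $j$, and let $j^+$ be the cyclic successor of $j$ within its own word. Let $\mathbb B$ be the space of binary arrays $z=(z_{j,a})$ with rows $j\in[1:\ell]$ and columns $a\in[0:m]$. Define
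\begin{align*}
\Delta_jz&\triangleq z_{j,0}+z_{j^+,a(j^+)},\\
\Lambda z&\triangleq(\Delta_jz,\ j>\ell_0),\\
\Lambda_0z&\triangleq\big((\Delta_jz,\ j\le\ell_0),\ (z_{j,0},\ j>\ell_0)\big).
\end{align*}
Let $\Theta_1:\mathbb B\to\mathbb B$ shift the rows cyclically. Let $\Theta_2:\mathbb B\to\mathbb B$ keep the first row and set the others to zero. On $\mathbb Y\triangleq\mathbb B\times\mathbb B$, with $y=(z,z')$, set
\begin{align*}
&L_0y\triangleq(\Lambda_0z,\Lambda_0z'),&&L_1y\triangleq z,&&L_2y\triangleq z',&&L_3y\triangleq z+z',\\
&L_4y\triangleq z+\Theta_1z',&&L_5y\triangleq z+\Theta_2z',&&L_6y\triangleq\Lambda z.
\end{align*}
Finally, put $c_1=\cdots=c_5\triangleq\ell$ and $c_6\triangleq\ell+\ell_0+t$. All of these data are computable from $\omega$. We shall show that the tuple $\mathbf R$ supplied by Lemma~\ref{lem:embed} is admissible if and only if $\omega\ne1$. This proves Theorem~\ref{th:four}.

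View an element of $\mathbb B^n$ as an array with entries in $\F_2^n$. For a subspace $G\subseteq(\F_2^n)^{m+1}$, let $G^\ell\subseteq\mathbb B^n$ consist of the arrays with all rows in $G$. Suppose that $G$ is a graph,
\begin{align}
G=\{(u,F_1u,\ldots,F_mu):u\in\F_2^n\}.\label{eq:graph}
\end{align}
For $z\in G^\ell$, the equation $\Delta_jz=0$ reads $z_{j,0}=F_{a(j^+)}z_{j^+,0}$. Going once around a word $\sigma_i$, we see that the solutions on its rows correspond bijectively to the vectors fixed by $F_{\sigma_i}$. Therefore
\begin{align}
\dim(G^\ell\cap\ker\Lambda_0)=\fix(\sigma_0),\qquad\dim(G^\ell\cap\ker\Lambda)=\ell_0n+\sum_{i=1}^t\fix(\sigma_i).\label{eq:dims}
\end{align}

\subsection{Inner Bound}

Suppose that $\omega\ne1$. Take matrices satisfying (\ref{eq:fix}), define $G$ by (\ref{eq:graph}), and put $C\triangleq G^\ell\times G^\ell$. The space $G^\ell$ has dimension $\ell n$ and is invariant under $\Theta_1$ and $\Theta_2$. Hence $\dim(C\cap\ker L_i)=\ell n$ for $i\in[1:5]$. The conditions on $L_0$ and $L_6$ in (\ref{eq:C}) follow from (\ref{eq:fix}) and (\ref{eq:dims}). So $\mathbf R$ is admissible.

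\subsection{Outer Bound}

The next lemma is what allows us to handle nonlinear codes.

\begin{lemma}\label{lem:additive}
Let $\Sigma$ be a set of pairs of vectors from a finite vector space over $\F_2$, with $|\Sigma|\gtrsim N^2$. Suppose that the set of first coordinates, the set of second coordinates, and the set of sums of the pairs each have size $\lesssim N$. Then there is a subspace $W$ with $|W|\lesssim N$ such that some coset of $W\times W$ contains $\gtrsim N^2$ elements of $\Sigma$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:additive}.
\end{IEEEproof}

Suppose that $\mathbf R$ is admissible. Take $\Sigma$ from Lemma~\ref{lem:embed}(2), and put $N\triangleq2^{\ell n}$. The map $L_0$ takes at most $N^2$ values, so $|\Sigma|\le N^2$. By (\ref{eq:Sigma}),
\begin{align*}
|\Sigma|\le|L_1\Sigma|\,|L_2\Sigma|\lesssim|\Sigma|^2/N^2,
\end{align*}
so $|\Sigma|\gtrsim N^2$. Also $|L_i\Sigma|\lesssim2^{-nc_i}N^2$, which equals $N$ for $i\le5$. Lemma~\ref{lem:additive} thus yields a subspace $W\subseteq\mathbb B^n$ with $|W|\lesssim N$, and a subset $\Sigma'\subseteq\Sigma$ of size $\gtrsim N^2$ inside one coset of $C\triangleq W\times W$. In particular, $\dim W=\ell n+o(n)$.

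This $C$ satisfies (\ref{eq:C}). Indeed, $|\Sigma'|\le|L_i\Sigma|\,|C\cap\ker L_i|$ for $i\ge1$, and $|L_0C|\ge|\Sigma'|$ by injectivity. The conditions for $L_0$ and $L_6$ give
\begin{align}
\dim(W\cap\ker\Lambda_0)=o(n),\qquad\dim(W\cap\ker\Lambda)\ge(\ell_0+t)n-o(n).\label{eq:W}
\end{align}

Call two subspaces \emph{close} if their intersection has codimension $o(n)$ in each. This relation is transitive, and (\ref{eq:W}) is preserved when $W$ is replaced by a close subspace. We show that $W$ is close to $G^\ell$ for some graph $G$.

For a linear map $\Theta$ on $\mathbb B$, let $e(\Theta)\triangleq\dim(W+\Theta W)-\dim W$. Since $L_4C=W+\Theta_1W$ and $L_5C=W+\Theta_2W$, the conditions for $L_4$ and $L_5$ give $e(\Theta_1)=o(n)$ and $e(\Theta_2)=o(n)$. The inclusion $W+\Theta\Theta'W\subseteq W+\Theta(W+\Theta'W)$ shows that
\begin{align*}
e(\Theta\Theta')\le e(\Theta)+e(\Theta').
\end{align*}
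Let $E_{j,j'}$ move row $j'$ to row $j$ and set all other rows to zero. Each $E_{j,j'}$ has the form $\Theta_1^p\Theta_2\Theta_1^{p'}$ with $0\le p,p'<\ell$, so $e(E_{j,j'})=o(n)$. Therefore $\sum_{j,j'}E_{j,j'}W$, which contains $W$, is close to $W$. This sum equals $W_0^\ell$, where $W_0$ is the span of all rows of elements of $W$. In particular, $\dim W_0=n+o(n)$.

Let $W_1$ consist of the vectors in $W_0$ whose entry in column 0 vanishes. Placing such a vector in a row $j>\ell_0$, with zeros elsewhere, gives an element of $W_0^\ell\cap\ker\Lambda_0$. So $\dim W_1=o(n)$ by (\ref{eq:W}). A complement of $W_1$ in $W_0$ has dimension $n-o(n)$, and it is the graph of linear maps defined on a subspace of $\F_2^n$. Extending these maps to $\F_2^n$ gives a graph $G$ as in (\ref{eq:graph}) that is close to $W_0$.

Thus $G^\ell$ is close to $W$ and satisfies (\ref{eq:W}). By (\ref{eq:dims}), we have $\fix(\sigma_0)=o(n)$ and $\sum_{i=1}^t\fix(\sigma_i)\ge tn-o(n)$. Each term of the sum is at most $n$, so (\ref{eq:fix}) holds. Lemma~\ref{lem:group} now gives $\omega\ne1$.

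\section{Conclusion}\label{sec:conc}

Multilayer Slepian-Wolf coding is optimal for all sources exactly when $K\le3$. For larger $K$, it is guaranteed to be optimal for exactly the patterns in Theorem~\ref{th:two}, and it can lose a factor linear in $K$. For $K\ge6$, the admissible rate region has no description from which membership can be decided. Two questions are left open. We do not know whether admissibility is decidable for $K=4$ or $K=5$. For $K\ge5$, we have not determined where $\rho_K$ lies in the interval $[K-3,K-2]$.

\appendices

\section{Proof of Part (2) of Lemma~\ref{lem:outer}}\label{app:outer}

Write $h\triangleq h_2$ and $g\triangleq g_2$. Let $I_h(k;l)\triangleq h(k)-h(k|l)$, and define $I_g$ likewise. Put
\begin{align*}
s_k\triangleq\max\{h(k)+g(k)-y_k,\,0\}.
\end{align*}
For $k\ne l$,
\begin{align}
s_k+s_l\le I_h(k;l)+I_g(k;l).\label{eq:s}
\end{align}
This follows from (\ref{eq:y}) with $(V,V')=(\{k,l\},\emptyset)$ if both $s_k$ and $s_l$ are positive, and with $(V,V')=(k,l)$ if only $s_k$ is. It is trivial if both vanish.

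Fix $\mathbf w\in\mathbb R^K_+$. Let $\mathbf s'$ maximize $\mathbf w\cdot\mathbf s'$ subject to $\mathbf s'\ge\mathbf 0$ and $s'_k+s'_l\le I_h(k;l)$ for all $k\ne l$. These constraints imply that $(h(k)-s'_k)_k\in\cR_{K,2}$. By duality, there are numbers $c_{kl}\ge0$, indexed by unordered pairs, with
\begin{align*}
\sum_{l\ne k}c_{kl}\ge w_k\quad\text{for all }k,\qquad\sum_{\{k,l\}}c_{kl}I_h(k;l)=\mathbf w\cdot\mathbf s'.
\end{align*}
Choose such a dual optimum with $\sum c_{kl}$ minimal, and call $k$ slack if its constraint is strict. If $c_{kl}>0$, then $k$ and $l$ are not both slack, since otherwise $c_{kl}$ could be decreased.

Order $[1:K]$ by a relation $\prec$ in which the slack indices come first. Then $\sum_{l\prec k}c_{kl}\le w_k$ for every $k$. Let $b_k\triangleq g(k|\{l:l\prec k\})$. Since $I_g(k;l)\le g(k)-b_k$ for $l\prec k$, (\ref{eq:s}) gives
\begin{align*}
\mathbf w\cdot\mathbf s\le\sum_{\{k,l\}}c_{kl}(s_k+s_l)\le\mathbf w\cdot\mathbf s'+\sum_kw_k\big(g(k)-b_k\big).
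\end{align*}
For $V^c\triangleq[1:K]\setminus V$, submodularity and Lemma~\ref{lem:profile} give
\begin{align*}
b(V)\ge g_2(V|V^c)\ge g_{K-1}(V|V^c)\ge h_K(V|V^c),
\end{align*}
so $\mathbf b\in\cR_{K,K}$. Consequently,
\begin{align*}
\mathbf w\cdot\mathbf y\ge\sum_kw_k\big(h(k)+g(k)-s_k\big)\ge\sum_kw_k\big(h(k)-s'_k\big)+\mathbf w\cdot\mathbf b\ge f^{\mathbf w}_2+f^{\mathbf w}_K.
\end{align*}
As $\mathbf w$ was arbitrary, $\mathbf y\in\cR_{K,2}+\cR_{K,K}$.

\section{Proof of Lemma~\ref{lem:phi}}\label{app:phi}

On $[w_K,\infty)$, the function $\sum_k\min\{w_k/\lambda,1\}$ decreases continuously and strictly from $K$ toward 0. Let $\lambda_\alpha$ be the point at which it equals $\alpha$, so that $\lambda_1>\cdots>\lambda_K=w_K$. Let $l_\alpha$ be the number of indices $k$ with $w_k>\lambda_\alpha$. Then
\begin{align*}
\sum_{k>l_\alpha}w_k=(\alpha-l_\alpha)\lambda_\alpha,
\end{align*}
and in particular $l_\alpha<\alpha$.

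We construct random sets $[1:K]=T_K\supset\cdots\supset T_1$ with $|T_\alpha|=\alpha$ and $[1:l_\alpha]\subseteq T_\alpha$. Given $T_\alpha$, put $v_{k,\alpha}\triangleq\max\{w_k,\lambda_\alpha\}$ for $k\in T_\alpha$, and $v_{k,\alpha}\triangleq0$ otherwise. Obtain $T_{\alpha-1}$ by deleting one element, choosing $k\in T_\alpha$ with probability
\begin{align*}
1-\min\{v_{k,\alpha}/\lambda_{\alpha-1},1\}.
\end{align*}
These probabilities sum to one, because
\begin{align*}
\sum_{k\in T_\alpha}\min\{v_{k,\alpha},\lambda_{\alpha-1}\}&=\sum_{k\le l_\alpha}\min\{w_k,\lambda_{\alpha-1}\}+(\alpha-l_\alpha)\lambda_\alpha\\
&=\sum_{k=1}^K\min\{w_k,\lambda_{\alpha-1}\}=(\alpha-1)\lambda_{\alpha-1}.
\end{align*}
No element of $[1:l_{\alpha-1}]$ is deleted. Moreover,
\begin{align}
\mathbb E[v_{k,\alpha-1}|T_\alpha]=\min\{v_{k,\alpha}/\lambda_{\alpha-1},1\}\max\{v_{k,\alpha},\lambda_{\alpha-1}\}=v_{k,\alpha}.\label{eq:mart}
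\end{align}
Since $v_{k,K}=w_k$, it follows that $\mathbb E[v_{k,\alpha}]=w_k$ for all $\alpha$. Define
\begin{align*}
\Phi_\alpha(g)\triangleq\mathbb E\Big[\sum_{k\in T_\alpha}v_{k,\alpha}\,g\big(k\,\big|\,T_\alpha\cap[k+1:K]\big)\Big].
\end{align*}

The weights $v_{k,\alpha}$ are nonincreasing along $T_\alpha$. Summation by parts therefore expresses the inner sum as a nonnegative combination of the terms $g(T_\alpha\cap[1:k]\,|\,T_\alpha\cap[k+1:K])$. This proves (1).

The formula for $\Phi_1$ follows from $\mathbb E[v_{k,1}]=w_k$. In $\Phi_{\alpha-1}(g)$, enlarging the conditioning sets from $T_{\alpha-1}\cap[k+1:K]$ to $T_\alpha\cap[k+1:K]$ does not increase any term. By (\ref{eq:mart}), the result is $\Phi_\alpha(g)$. This proves (2).

For (3), we exhibit $\mathbf r\in\cR_{K,\alpha}$ with $\Phi_\alpha(h_\alpha)=\mathbf w\cdot\mathbf r$. For $\alpha=1$, take $r_k=h_1(k)$. For $\alpha=K$, take $r_k=h_K(k|[k+1:K])$.

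Now let layer $\alpha$ be symmetrical. Put $l\triangleq l_\alpha$ and $\eta_i\triangleq h_\alpha(i|[i+1:\alpha])$ for $i\in[1:\alpha]$. Then $\eta_1\le\cdots\le\eta_\alpha$, and the constraints defining $\cR_{K,\alpha}$ read $r(V)\ge\eta_1+\cdots+\eta_{|V|}$ for $|V|\le\alpha$. Set
\begin{align*}
r_k\triangleq\eta_k\quad(k\le l),\qquad r_k\triangleq\frac{\eta_{l+1}+\cdots+\eta_\alpha}{\alpha-l}\quad(k>l).
\end{align*}
This sequence is nondecreasing, and its first $\alpha$ partial sums dominate those of $(\eta_i)$. So $\mathbf r\in\cR_{K,\alpha}$. For every realization of $T_\alpha$, the inner sum in $\Phi_\alpha(h_\alpha)$ equals
\begin{align*}
\sum_{k\le l}w_k\eta_k+\lambda_\alpha\sum_{i=l+1}^\alpha\eta_i=\sum_kv_{k,\alpha}r_k.
\end{align*}
Taking expectations completes the proof.

\section{Proof of Lemma~\ref{lem:group}}\label{app:group}

Suppose that $\omega=1$ in $\Gamma$ and that $\fix(\sigma_i)=n-o(n)$ for $i\in[1:t]$. The word $\sigma_0$ can be reduced to the empty word by a fixed finite number of insertions and deletions of $\sigma_1,\ldots,\sigma_t$. Each step changes the associated product by a matrix of rank at most $\max_{i\ge1}\rk(F_{\sigma_i}-I)=o(n)$. Hence $\fix(\sigma_0)=n-o(n)$, and (\ref{eq:fix}) fails.

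Suppose now that $\omega\ne1$. Consider the wreath product $\mathbb Z\wr\Gamma=\big(\bigoplus_{\gamma\in\Gamma}\mathbb Ze_\gamma\big)\rtimes\Gamma$, and interpret $\tau$ as $e_1$. In this group $\sigma_1,\ldots,\sigma_t$ are trivial, while $\sigma_0=e_\omega-e_1$ has infinite order. The group is countably infinite and solvable, hence amenable. It therefore has finite subsets $\Omega$, of size $n\to\infty$, with $|a\Omega\setminus\Omega|=o(n)$ for every letter $a$.

For each letter $a$, choose a permutation of $\Omega$ that agrees with left multiplication by $a$ on $\Omega\cap a^{-1}\Omega$, and let $F_a$ be its matrix. For any fixed word $\sigma$, the permutation $F_\sigma$ agrees with left multiplication by $\sigma$ on all but $o(n)$ points. Also, $\fix(\sigma)$ is its number of cycles. Thus $\fix(\sigma_i)=n-o(n)$ for $i\ge1$. For each fixed $p$, only $o(n)$ points lie on cycles of $F_{\sigma_0}$ of length at most $p$, so $\fix(\sigma_0)\le n/p+o(n)$. As $p$ is arbitrary, $\fix(\sigma_0)=o(n)$.

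\section{Proof of Lemma~\ref{lem:additive}}\label{app:additive}

We use three results about nonempty subsets $A,B$ of a finite vector space over $\F_2$.
\begin{itemize}
\item \emph{Balog-Szemer\'edi-Gowers theorem} \cite[Theorem 2.29]{tv}: There is an absolute constant $c$ with the following property. Let $\kappa\ge2$ and $\Sigma\subseteq A\times B$. If $|\Sigma|\ge|A||B|/\kappa$ and $|\{a+b:(a,b)\in\Sigma\}|\le\kappa\sqrt{|A||B|}$, then there are $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge\kappa^{-c}|A|$, $|B'|\ge\kappa^{-c}|B|$, and $|A'+B'|\le\kappa^c\sqrt{|A||B|}$.
\item \emph{Ruzsa triangle inequality} \cite[Lemma 2.6]{tv}: $|A+A|\,|B|\le|A+B|^2$.
\item \emph{Polynomial Freiman-Ruzsa theorem} \cite[Theorem 1.2]{pfr}: If $|A+A|\le\kappa|A|$, then $A$ is covered by at most $2\kappa^{12}$ cosets of a subspace of size at most $|A|$.
\end{itemize}

Let $A$, $B$, and $Q$ be the sets of first coordinates, second coordinates, and sums of $\Sigma$. Remove from $A$ every element that occurs in fewer than $|\Sigma|/(2|A|)$ pairs, and remove those pairs from $\Sigma$. At least half of the pairs remain, and each remaining $a\in A$ occurs in $\gtrsim N$ of them. Since $|A||B|\ge|\Sigma|$, we have $|A|\gtrsim N$ and $|B|\gtrsim N$.

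The first two results, with $\kappa=2^{o(n)}$, give $A'\subseteq A$ with $|A'|\gtrsim N$ and $|A'+A'|\lesssim N$. The third gives a subspace $W$ with $|W|\lesssim N$ and a coset $a_0+W$ containing $\gtrsim N$ elements of $A'$. Hence the set $\Sigma_1$ of pairs in $\Sigma$ with first coordinate in $a_0+W$ has size $\gtrsim N^2$.

Discard from $\Sigma_1$ the pairs whose second coordinate occurs in fewer than $|\Sigma_1|/(2|B|)$ of its pairs. Again at least half remain. For each remaining second coordinate $b$, the coset $a_0+b+W$ contains $\gtrsim N$ elements of $Q$. Since $|Q|\lesssim N$, these $b$ lie in at most $2^{o(n)}$ cosets of $W$. One of these cosets, say $b_0+W$, accounts for $\gtrsim N^2$ pairs, and all of these pairs lie in $(a_0+W)\times(b_0+W)$.

\end{document}
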